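# Isotropy ahead of a wave-turbulent cascade front under arbitrary anisotropic forcing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations of a shaken Bose gas indicate that a momentum shell becomes isotropic before the turbulent cascade fills it. We prove a version of this effect for the four-wave kinetic equation of the Gross-Pitaevskii model in two and three dimensions. The forcing and the initial data have bounded support in momentum space, but arbitrary shape and amplitude. At every positive time before a possible blow-up, the coarse-grained distribution ahead of the front obeys $\log\bar n\sim-\beta(t)k^2$, with the same $\beta(t)$ in all directions. The relative anisotropy of $\log\bar n$, and the time lag between any two directions, are $O(\sqrt{\log k}/k)$. An example shows that the anisotropy bound is optimal up to the factor $\sqrt{\log k}$. The same isotropy holds in the far dissipation range of steady states, even when the dissipation is anisotropic.

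## Introduction

A turbulent system can be stirred along a single axis and still show no preferred direction at small scales. This loss of memory underlies the use of universal isotropic spectra, in hydrodynamics and in wave turbulence [1,2]. It is widely observed, but is rarely derived from the equations of motion without assuming that the anisotropy is already small.

Box-trapped Bose gases allow the process to be followed in detail [3–5]. Sano, Navon and Tsubota [6] simulated the three-dimensional Gross-Pitaevskii (GP) equation in a shaken cylinder and tracked the anisotropy of each momentum shell. They found that it is small at large momenta, that its decay *precedes* the cascade front, and that its steady value is insensitive to the drive over a decade of amplitudes. Their evidence is numerical, concerns one geometry, and gives no decay law.

Analytical work relies on the wave kinetic equation. Its cascade spectra and self-similar fronts [7,8], and the recent stability results for the GP case [9–11], assume isotropy from the start. The Balk-Zakharov theory [2,12] allows anisotropy, but only as a linear perturbation. For the classical Boltzmann equation, non-radial solutions obey Gaussian lower [13] and upper [14] bounds. The two exponents differ, however, so bounds of that kind leave room for a tail that is anisotropic at leading order.

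Here we treat the full nonlinear kinetic equation, with no symmetry or smallness assumption. We show that the leading edge of the cascade is isotropic at every positive time, in a logarithmic sense defined below, and we determine the rate up to a factor $\sqrt{\log k}$.

## Theoretical model

Let $d=2$ or $3$, $k=|\mathbf k|$ and $\langle k\rangle=(1+k^2)^{1/2}$. The resonant quartets of the weakly nonlinear GP equation are the rectangles

$$\mathbf k_2=\mathbf k+\mathbf p,\qquad \mathbf k_3=\mathbf k+\mathbf q,\qquad \mathbf k_1=\mathbf k+\mathbf p+\mathbf q,\qquad \mathbf p\perp\mathbf q,$$

for which $k^2+k_1^2=k_2^2+k_3^2$. They carry the measure $d\mu=\delta(\mathbf p\cdot\mathbf q)\,d\mathbf p\,d\mathbf q$. This measure is symmetric in $\mathbf p$ and $\mathbf q$, and is given by

$$\int F\,d\mu=\int_{\mathbb R^d}\frac{d\mathbf p}{|\mathbf p|}\int_{\mathbf p^\perp}F\,d\mathbf q .\tag{1}$$

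Absorbing the coupling constant into the time unit, and writing $n_i=n(\mathbf k_i,t)$, the kinetic equation [2,7] is

$$\partial_tn=Q(n)+\gamma n+s,\qquad n(\mathbf k,0)=n_0(\mathbf k),\tag{2}$$

$$Q(n)=\int n_1n_2n_3\,d\mu,\qquad \gamma=\int(n_2n_3-n_1n_2-n_1n_3)\,d\mu-\Gamma .$$

We write $Q(f_1,f_2,f_3)=\int f_1(\mathbf k_1)f_2(\mathbf k_2)f_3(\mathbf k_3)\,d\mu$ for the associated trilinear form.

The initial distribution $n_0$, the forcing $s$ and the damping $\Gamma$ are non-negative bounded Borel functions of $\mathbf k$. We assume only that

- $n_0$ and $s$ vanish for $k>R$;
- $n_0+s$ is bounded below by a positive constant on some ball.

Narrow beams and arbitrarily strong drives are allowed.

Let $X$ be the space of Borel functions with $\|f\|=\sup\langle k\rangle^4|f|<\infty$. Equation (2) has a unique non-negative solution in $X$, smooth in time, on a maximal interval $[0,T_*)$ (see the Appendix, and [15] for a sharper theory). The time $T_*$ can be finite because of condensation [16]. Below, $c$ and $C$ are positive constants that may change from line to line.

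## Measure of anisotropy

Fix a resolution $\Delta k\in(0,1]$, and let $\bar n(\mathbf k,t)$ be the mean of $n$ over the ball of radius $\Delta k$ centred at $\mathbf k$. Occupations ahead of the front are exponentially small, so we compare directions on a logarithmic scale:

$$H(k,t)=\log\frac{\max_{|\mathbf k|=k}\bar n}{\min_{|\mathbf k|=k}\bar n},\qquad \mathcal A(k,t)=\frac{H(k,t)}{\big|\log\max_{|\mathbf k|=k}\bar n\big|}.\tag{3}$$

For an anisotropic Gaussian $\exp(-\sum_i\beta_ik_i^2)$, $\mathcal A$ tends to $\beta_{\max}/\beta_{\min}-1$ at large $k$. Our main result excludes all such behaviour.

**Theorem 1.** *There is a function $\beta>0$ on $(0,T_*)$ with the following properties. Given $0<t_0<T<T_*$, there are constants $c,C,K$ such that, for $t\in[t_0,T]$ and $k\ge K$:*

*(i) In every direction,* $ck^2\le\partial_t\log n(\mathbf k,t)\le Ck^2$.

*(ii) The anisotropy obeys*

$$H(k,t)\le Ck\sqrt{\log k},\qquad \mathcal A(k,t)\le C\,\frac{\sqrt{\log k}}{k}.$$

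*(iii) As $k\to\infty$, $-k^{-2}\log\bar n(\mathbf k,t)\to\beta(t)$ uniformly in the direction. For $t\le t'\le T$,*

$$c(t'-t)\le\beta(t)-\beta(t')\le C(t'-t).$$

*(iv) With $\tau_k=C\sqrt{\log k}/k$,*

$$\min_{|\mathbf k|=k}\bar n(\mathbf k,t+\tau_k)\ge\max_{|\mathbf k|=k}\bar n(\mathbf k,t).$$

By (iii), the region $\{\bar n\ge\lambda\}$ lies between two balls of radii $(1\pm o(1))[\log(1/\lambda)/\beta(t)]^{1/2}$ as $\lambda\to0$. By (iv), the least populated direction of a shell trails the most populated one by a time that vanishes at large $k$. Both statements concern shells that are still almost empty, which is the sense in which isotropization precedes the front. The shape and amplitude of the drive affect $\beta$ and the constants, but not the form of the estimates.

The next two sections prove the theorem. We first bound the growth rate of $n$, which controls the gain term $Q(n)$ at each instant. We then show that this control forces isotropy.

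## Dynamics of the momentum distribution ahead of the front

Choose $T<T_1<T_*$. We regard $\gamma(\mathbf k,t)$ as a given coefficient, computed from the solution. By the Appendix, $|\gamma|$ and $|\partial_t\gamma|$ are bounded by a constant $G$ on $[0,T_1]$. With $\gamma$ frozen, eq. (2) obeys the comparison principle stated in the Appendix. Freezing coefficients to obtain comparison is a device familiar from [14].

**Lemma 1 (lower bound on the growth).** *Set $\kappa=1+4G$, $\alpha(t)=R^2e^{\kappa t}$ and $\varphi(t)=2\int_0^t\alpha$. Then, on $[0,T_1]$,*

$$\varphi\,\partial_tn\ge(k^2-\alpha)\,n.\tag{4}$$

*Proof.* Define the linear operator

$$Lw=\partial_tw-Q(w,n,n)-Q(n,w,n)-Q(n,n,w)-\gamma w.$$

Differentiating (2) gives $L(\partial_tn)=(\partial_t\gamma)n$. Hence

$$L(\varphi\,\partial_tn)=\varphi'[Q(n)+s]+(\varphi'\gamma+\varphi\,\partial_t\gamma)n\ge2\alpha Q(n)-\alpha'n,$$

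where we used $\varphi\le2\alpha$ and $G(\varphi'+\varphi)\le4G\alpha\le\alpha'$.

For $\Lambda>0$, let $\omega(\mathbf k)=\min(k^2,\Lambda)$. On a resonant quartet, $\omega\le\omega_2+\omega_3$. With $\psi=\omega-\alpha$, eq. (2) gives

$$L(n\psi)=-\alpha'n+\psi s+\int n_1n_2n_3(\psi-\psi_1-\psi_2-\psi_3)\,d\mu\le-\alpha'n+2\alpha Q(n),$$

since $\psi\le0$ on the support of $s$.

Thus $w=\varphi\,\partial_tn-n\psi$ satisfies $Lw\ge0$ and $w(0)=(R^2-\omega)n_0\ge0$. The comparison principle gives $w\ge0$, and we let $\Lambda\to\infty$. ∎

Integrating (4) from $t$ to $T_1$, where $n$ is still bounded, we obtain

$$n(\mathbf k,t)\le Ce^{-ck^2},\qquad t_0\le t\le T.\tag{5}$$

The opposite estimate compares the solution with a time-dilated copy of itself, an idea due to Bénilan and Crandall [17]. We combine it with log-convexity in an auxiliary parameter.

**Lemma 2 (upper bound on the growth).** *There is $M\ge\sup_{t\le T}\|n\|$ such that, on $[0,T]$,*

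$$t\,\partial_tn\le C\,n\log(M/n),\tag{6}$$

*where the right side is read as $0$ if $n=0$.*

*Proof.* With the same frozen $\gamma$, consider

$$\partial_tN_\varepsilon=e^\varepsilon[Q(N_\varepsilon)+s]+(\gamma+\varepsilon)N_\varepsilon,\qquad N_\varepsilon(0)=n_0.$$

This is an ordinary differential equation in $X$, and $N_0=n$. By continuous dependence on parameters, there are $\varepsilon_0>0$ and $M$ such that $N_\varepsilon$ exists on $[0,T]$, with $\|N_\varepsilon\|\le M$, for $0\le\varepsilon\le\varepsilon_0$.

Put $U(t,t')=\exp\int_{t'}^t(\gamma+\varepsilon)$, and iterate

$$N^{(j+1)}(t)=U(t,0)n_0+e^\varepsilon\int_0^tU(t,t')\big[Q(N^{(j)})+s\big](t')\,dt'$$

from $N^{(0)}=0$. By induction, $0\le N^{(j)}\le N_\varepsilon$. Moreover $\|N_\varepsilon-N^{(j+1)}\|(t)\le C\int_0^t\|N_\varepsilon-N^{(j)}\|$, so the iterates converge to $N_\varepsilon$.

Products, sums and integrals of log-convex functions are log-convex, by Hölder's inequality. Each iterate is therefore log-convex in $\varepsilon$ at fixed $(\mathbf k,t)$. In the limit,

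$$N_{\theta\varepsilon_0}\le n^{1-\theta}M^\theta,\qquad 0\le\theta\le1.\tag{7}$$

For small $\eta>0$, let $\tilde n(t)=n((1+\eta)t)$. It solves

$$\partial_t\tilde n=(1+\eta)[Q(\tilde n)+s]+(1+\eta)\gamma((1+\eta)t)\,\tilde n .$$

The last coefficient differs from $\gamma(t)$ by at most $\eta G(1+T)$. Hence $\tilde n$ is a subsolution of the equation for $N_\varepsilon$ when $\varepsilon=C_1\eta$, with $C_1=1+G(1+T)$. Comparison and (7) give

$$n(\mathbf k,t+\eta t)\le n(\mathbf k,t)^{1-\theta}M^\theta,\qquad\theta=C_1\eta/\varepsilon_0 .$$

The two sides agree at $\eta=0$, and differentiating there yields (6). ∎

Equation (2) gives $Q(n)\le\partial_tn+Gn$ and $n\ge e^{-Gt}(n_0+ts)$. Uniformly for $t\in[t_0,T]$, we conclude that

$$Q(n)\le C\,n\log(eM/n),\qquad n\ge c\ \text{ on a fixed ball.}\tag{8}$$

## Anisotropy of the leading edge

Time plays no further role. For $r>1$, define

$$\Sigma_r=\{r-1\le k\le r+1\},\qquad S(r)=\int_{\Sigma_r}n\,d\mathbf k,\qquad m(r)=\inf_{\Sigma_r}n .$$

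**Proposition.** *Suppose that $0\le n\le M$, that $n\ge\delta>0$ on a ball $B(\mathbf k_0,\rho_0)$, and that for some $\sigma_0\ge0$*

$$Q(n)\le C_0\langle k\rangle^{\sigma_0}\,n\log(eM/n)\quad\text{on }\mathbb R^d.\tag{9}$$

*Then, with constants depending only on these data:*

*(a) $n\ge e^{-C\langle k\rangle^2}$ everywhere;*

*(b) $S(r)\le e^{Cr\sqrt{\log r}}\,m(r)$ for $r\ge K$;*

*(c) $-r^{-2}\log S(r)$ has a limit $\beta\in[0,\infty)$.*

*Proof.* **Step 1: spreading of positivity.** This step follows the method used for the Boltzmann equation [13].

Let $\chi$ be $Q$ applied to the indicator function of the open unit ball. For $|\mathbf x|\le6/5$, choose $\mathbf p\perp\mathbf q$ of equal length with $\mathbf p+\mathbf q=-\mathbf x$. The other three vertices of this rectangle have moduli $0$, $|\mathbf x|/\sqrt2$ and $|\mathbf x|/\sqrt2$, all smaller than $1$. The same inequality holds for nearby rectangles, so $\chi(\mathbf x)>0$. By Fatou's lemma, $\chi$ is lower semicontinuous, and so $\chi\ge c$ on $|\mathbf x|\le6/5$.

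Let $\rho_j=(6/5)^j\rho_0$ and $\delta_j=\min\{1,\inf_{B(\mathbf k_0,\rho_j)}n\}$. By translation and scaling,

$$Q(n)\ge c\rho_j^{2d-2}\delta_j^3\quad\text{on }B(\mathbf k_0,\rho_{j+1}).$$

Since $x\log(eM/x)\le C\sqrt x$ on $[0,M]$, eq. (9) gives $n\ge c\langle k\rangle^{-2\sigma_0}Q(n)^2$. Therefore

$$\log(1/\delta_{j+1})\le6\log(1/\delta_j)+C(j+1),$$

and $\log(1/\delta_j)\le C6^j$. Because $(6/5)^{10}>6$, this implies $n\ge\exp(-C\langle k\rangle^{10})$. Inserting this bound in (9), we find

$$n\ge c\langle k\rangle^{-\sigma}Q(n),\qquad\sigma=\sigma_0+10.\tag{10}$$

**Step 2: transport around a shell.** A fast wave can be deflected by scattering off slow waves, at a cost that is only a power of $k$. We chain such deflections.

For $\ell\ge1$, put $\nu_\ell=\min\{1,\inf_{k\le27\ell}n\}>0$. Call $\mathbf y'$ *adjacent* to $\mathbf y$ if

$$\ell\le|\mathbf y'-\mathbf y|\le6\ell,\qquad\big||\mathbf y'|^2-|\mathbf y|^2\big|\le4\ell^2 .$$

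For $\mathbf p=\mathbf y'-\mathbf y$, these conditions give $|\mathbf y\cdot\mathbf p|\le20\ell^2$. The hyperplane $\mathbf y+\mathbf p^\perp$ thus passes within $20\ell$ of the origin. It contains a $(d-1)$-ball of radius $\ell$ on which $|\mathbf y+\mathbf q|\le21\ell$ and $|\mathbf y+\mathbf p+\mathbf q|\le27\ell$. Keeping only these quartets in (1) and (10), we get

$$n(\mathbf y)\ge c\langle y\rangle^{-\sigma}\nu_\ell^2\int_{\mathbf y'\text{ adjacent to }\mathbf y}n(\mathbf y')\,d\mathbf y'.\tag{11}$$

Take $\mathbf k,\mathbf k'\in\Sigma_r$ and $J=\lceil4r/\ell\rceil$. In a plane through the origin containing both points, choose $\mathbf x_0=\mathbf k,\dots,\mathbf x_J=\mathbf k'$ whose squared moduli and polar angles are affine in the index. By adding full turns, we make the total angle $\Theta$ lie in $[4\pi,6\pi)$.

Consecutive squared moduli differ by at most $4r/J\le\ell$. Also, $|\mathbf x_{j+1}-\mathbf x_j|/\ell-\Theta/4\to0$ uniformly as $r/\ell\to\infty$. There is therefore an absolute constant $r_0\ge10$ such that

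$$2\ell\le|\mathbf x_{j+1}-\mathbf x_j|\le5\ell\qquad\text{whenever }r\ge r_0\ell .$$

Let $B_j=B(\mathbf x_j,1/(4r))$. On $B_j$, the squared modulus differs from $|\mathbf x_j|^2$ by at most $1$. Every point of $B_{j+1}$ is thus adjacent to every point of $B_j$, and (11) gives

$$\inf_{B_j}n\ge cr^{-\sigma}\nu_\ell^2\int_{B_{j+1}}n\ge cr^{-\sigma-d}\nu_\ell^2\inf_{B_{j+1}}n .$$

Iterating, and using the integral form at the last step,

$$n(\mathbf k)\ge\big(cr^{-\sigma-d}\nu_\ell^2\big)^J\int_{B_J}n .$$

The shell $\Sigma_r$ is covered by $Cr^{2d-1}$ such balls $B_J$. Summing over them, we obtain

$$\log\frac{S(r)}{m(r)}\le C\,\frac r\ell\Big(\log r+\log\frac1{\nu_\ell}\Big),\qquad r\ge r_0\ell.\tag{12}$$

For $\ell=1$, the right side is at most $Cr\log r$.

**Step 3: merging of two shells.** Let $r_2,r_3\ge r_0$, $r^2=r_2^2+r_3^2$ and $|k-r|\le1/4$. Split $\mathbf k=\mathbf z_2+\mathbf z_3$, with $\mathbf z_2\perp\mathbf z_3$ and $|\mathbf z_i|=r_ik/r$.

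For $\mathbf p\in B(-\mathbf z_3,1/(8r))$, we have $1\le|\mathbf p|\le2r$ and $|\mathbf z_2\cdot\mathbf p|\le1/4$. Hence $\mathbf p^\perp$ contains a $(d-1)$-ball of radius $1/4$ lying within distance $1/2$ of $-\mathbf z_2$. For $\mathbf q$ in that ball,

$$\mathbf k_2\in\Sigma_{r_2},\qquad\mathbf k_3\in\Sigma_{r_3},\qquad k_1\le1 .$$

These quartets have $\mu$-measure at least $cr^{-d-1}$. By (10),

$$n(\mathbf k)\ge cr^{-\sigma-d-1}\nu_1\,m(r_2)\,m(r_3).$$

Integrate over $\mathbf k$ and apply (12) with $\ell=1$. The function $g(E)=-\log S(\sqrt E)$ then satisfies

$$g(E_2+E_3)\le g(E_2)+g(E_3)+F(E_2+E_3),\qquad F(E)=C\sqrt E\log E,\tag{13}$$

for $E_2,E_3\ge r_0^2$.

**Step 4: existence of the exponent.** We use the de Bruijn-Erdős argument for nearly subadditive functions [18]. Fix $E\ge r_0^2$. Repeated doubling in (13) gives, for all $i\ge0$,

$$\frac{g(2^iE)}{2^iE}\le\frac{g(E)}E+\sum_{j\ge1}\frac{F(2^jE)}{2^jE}=:\beta_E .$$

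The sum tends to zero as $E\to\infty$.

Any $E'\ge2E$ is the sum of some $E''\in[E,2E)$ and of distinct terms $2^iE$. Add these terms to $E''$ in increasing order. The partial sum after adding $2^iE$ is at most $2^{i+2}E$, so the errors in (13) total at most $CF(E')$. Thus

$$g(E')\le g(E'')+\beta_E\,(E'-E'')+CF(E').\tag{14}$$

By Step 1, $g$ is bounded on $[E,2E]$. Hence $\limsup_{E'\to\infty}g(E')/E'\le\beta_E$ for every $E$, and so $\limsup g(E)/E\le\liminf g(E)/E$. The limit is finite, and it is non-negative because $S(r)\le CMr^{d-1}$. This proves (c).

Taking $E=r_0^2$ in (14) gives $g(E')\le CE'$. Together with (12) for $\ell=1$, and with Step 1 on bounded sets, this proves (a).

Finally, (a) gives $\log(1/\nu_\ell)\le C\ell^2$. Choosing $\ell=\sqrt{\log r}$ in (12) proves (b). ∎

*Proof of Theorem 1.* By (8), the Proposition applies at each $t\in[t_0,T]$, with $\sigma_0=0$ and uniform constants. The lower bound in (i) is (4). The upper bound follows from (6) and (a).

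For $|\mathbf k|=r$, the averaging ball lies in $\Sigma_r$, so

$$m(r)\le\bar n(\mathbf k)\le C(\Delta k)^{-d}S(r).$$

Then (b) gives the bound on $H$, and (5) converts it into the bound on $\mathcal A$. This proves (ii).

The limit in (iii) follows from (b) and (c), and it is positive by (5). From (i), $cr^2\le\partial_t\log S(r)\le Cr^2$. Integrating in time and letting $r\to\infty$ gives the bounds on $\beta(t)-\beta(t')$.

For (iv), apply (i) on a slightly longer time interval. It gives $\bar n(\mathbf k,t+\tau)\ge e^{ck^2\tau}\bar n(\mathbf k,t)$, and $ck^2\tau_k\ge H(k,t)$ if the constant in $\tau_k$ is large enough. ∎

## Effect of the dissipation on the steady state

In [6], particles escape once their momentum leaves a cylinder, and the steady distribution takes on this shape at the dissipation scale. In eq. (2), such a loss can be modelled by a damping supported outside the cylinder. We now show that its imprint disappears at still larger momenta. In this section $\Gamma$ may be unbounded.

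**Theorem 2.** *Let $s$ be as above and bounded below by a positive constant on some ball. Let $0\le\Gamma\le C\langle k\rangle^{\sigma_0}$, with $\Gamma\ge\Gamma_0>0$ at large $k$. Then every non-negative steady solution $n\in X$ of (2) satisfies, at large $k$,*

$$\log\bar n(\mathbf k)=-\beta k^2(1+o(1)),\qquad H(k)\le Ck\sqrt{\log k},\qquad\mathcal A(k)\le C\frac{\sqrt{\log k}}k,$$

*with $\beta>0$ independent of the direction.*

*Proof.* Stationarity gives $Q(n)+s=-\gamma n\le C\langle k\rangle^{\sigma_0}n$. Both hypotheses of the Proposition follow. It remains to prove the Gaussian bound (5).

By (A-1), $\gamma+\Gamma\to0$ at large $k$. Hence $n\le2Q(n)/\Gamma_0$ for $k\ge K_1$, with $K_1$ large.

Let $y(\varepsilon)=\|ne^{\varepsilon\omega}\|$, with $\omega=\min(k^2,\Lambda)$ as in Lemma 1. Since $\omega\le\omega_2+\omega_3$, we have $e^{\varepsilon\omega}Q(n)\le Q(n,ne^{\varepsilon\omega},ne^{\varepsilon\omega})$. For any $K\ge K_1$, estimate (A-2) then gives

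$$y\le\max\big\{e^{\varepsilon K^2}\|n\|,\ C_2\|n\|\,y^2/K\big\},$$

with $C_2$ independent of $K$, $\varepsilon$ and $\Lambda$.

Choose $K$ such that $9C_2\|n\|^2\le2K$. For $0\le\varepsilon\le K^{-2}\log2$, the inequality $y\le3\|n\|$ then implies $y\le2\|n\|$. As $y$ is continuous and $y(0)=\|n\|$, we have $y\le2\|n\|$ on the whole interval. Letting $\Lambda\to\infty$ gives (5). ∎

Theorem 2 holds for any steady state in $X$, whatever its amplitude. Such states exist, for example, when $\Gamma\ge\Gamma_0$ everywhere and $\|s\|$ is small. In that case $n\mapsto(Q(n)+s)/(-\gamma)$ is a contraction on the non-negative part of a small ball of $X$.

## Effect of a drift and optimality of the rate

Take $\Gamma=0$, and let $n_0$ and $s$ be radial about a point $\mathbf u\ne0$, with $u=|\mathbf u|$. Equation (2) commutes with translations and rotations of momentum space. By uniqueness, $n$ stays radial about $\mathbf u$, and $\bar n=\Phi(|\mathbf k-\mathbf u|)$ at any fixed $t>0$.

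Comparing the directions $\pm\mathbf u$ gives

$$H(r,t)\ge\log\Phi(r-u)-\log\Phi(r+u).$$

Sum this inequality over radii $r_1<\dots<r_J$ spaced by $2u$. The right side telescopes to $\beta r_J^2(1+o(1))$, while $\sum_jr_j=r_J^2(1+o(1))/(4u)$. Therefore

$$\limsup_{k\to\infty}\frac{H(k,t)}k\ge4\beta(t)u,\qquad\limsup_{k\to\infty}k\,\mathcal A(k,t)\ge4u.\tag{15}$$

The powers of $k$ in Theorem 1(ii) thus cannot be improved.

The same example explains why we use a logarithmic measure. The anisotropy of [6] is built on the quantity $a(r)$, defined as half the spherical mean of $|n/f_r-1|$, where $f_r$ is the mean of $n$ on the sphere of radius $r$.

In $d=3$, the variable $|\mathbf k-\mathbf u|^2$ is uniformly distributed over $I_r=[(r-u)^2,(r+u)^2]$ on that sphere. The intervals $I_r$ and $I_{r+u}$ share asymptotically half of their length. If $a(r)$ tended to zero, the mean of $n$ over their overlap would be asymptotic to both $f_r$ and $f_{r+u}$. Then $f_{r+u}/f_r\to1$, which contradicts (5). No theorem valid for arbitrary forcing can therefore give $a\to0$ ahead of the front.

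## Conclusions

Within the kinetic description of the GP model, we have proved that the leading edge of the cascade loses the shape of the drive at every positive time. This gives a rigorous counterpart of two numerical findings of [6]: isotropization precedes the front, and it does not rely on a particular forcing amplitude. The result holds for every geometry in two and three dimensions, and comes with a rate that is optimal up to $\sqrt{\log k}$.

The statements have definite limits. They concern bounded solutions of the four-wave kinetic equation, not the GP equation itself, and they do not include a condensate. They are asymptotic in $k$, with constants that depend on the solution, and they do not describe the inertial range behind the front.

Two questions remain open here. One is whether a drive symmetric under $\mathbf k\to-\mathbf k$, which excludes the drift above, gives $a(k,t)\to0$ ahead of the front. The other is whether the argument extends to the three-wave interactions of Bogoliubov excitations.

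## Appendix: Collision estimates and the comparison principle

**Estimates.** For distinct $i,j\in\{1,2,3\}$,

$$\int\langle k_i\rangle^{-4}\langle k_j\rangle^{-4}\,d\mu\le\frac C{\langle k\rangle}.\tag{A-1}$$

By the symmetry of $\mu$, we may take $i=2$. At fixed $\mathbf p$ in (1), $\mathbf k_j$ ranges over a hyperplane, on which the integral of $\langle k_j\rangle^{-4}$ is uniformly bounded.

What remains is $\int\langle y\rangle^{-4}|\mathbf y-\mathbf k|^{-1}d\mathbf y$. The region $|\mathbf y-\mathbf k|\ge\langle k\rangle/4$ contributes at most $C/\langle k\rangle$. In its complement, $\langle y\rangle\ge3\langle k\rangle/4$, and the contribution is at most $C\langle k\rangle^{d-5}$. This proves (A-1).

On resonant quartets, $\langle k\rangle^4\le2(\langle k_2\rangle^4+\langle k_3\rangle^4)$. Hence

$$\langle k\rangle^4\,|Q(f_1,f_2,f_3)(\mathbf k)|\le\frac C{\langle k\rangle}\,\|f_1\|\,\|f_2\|\,\|f_3\|.\tag{A-2}$$

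For bounded $\Gamma$, the right side of (2) is therefore a continuous cubic polynomial on $X$. This gives local existence, uniqueness and smoothness in time. By (A-1), $\gamma$ and $\partial_t\gamma$ are bounded on compact subintervals of $[0,T_*)$.

To see that $n\ge0$, freeze $\gamma$. On a short interval, the Duhamel iteration started from zero converges to $n$ and has non-negative iterates, and the argument can be restarted. The same applies to $N_\varepsilon$.

**Comparison principle.** *Let $w\in C^1([0,T];X)$ satisfy $w(0)\ge0$ and $\partial_tw\ge\mathcal K(t)w+\tilde\gamma w$. Here $\tilde\gamma$ is a bounded function, and the $\mathcal K(t)$ are uniformly bounded, positivity-preserving linear operators on $X$. Then $w\ge0$.*

Indeed, $\mathcal Kw\ge-\mathcal Kw_-$, where $w_-$ is the negative part of $w$. Duhamel's formula gives $\|w_-(t)\|\le C\int_0^t\|w_-\|$, and Gronwall's lemma gives $w_-=0$.

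In Lemma 1, $\mathcal K$ is the linearization of $Q$ about $n$. In Lemma 2, we take $w=N_\varepsilon-\tilde n$ and use

$$Q(N_\varepsilon)-Q(\tilde n)=Q(w,N_\varepsilon,N_\varepsilon)+Q(\tilde n,w,N_\varepsilon)+Q(\tilde n,\tilde n,w).$$
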